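\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{On the Gap Between the Chromatic Polynomial\\ and the DP Color Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

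\begin{abstract}
The DP color function $P_{DP}(G,m)$, introduced by Kaul and Mudrock, is the least number of colorings admitted by an $m$-fold cover of a graph $G$. It never exceeds the chromatic polynomial $P(G,m)$. Kaul and Mudrock proved that the inequality is eventually strict for all graphs of even girth and for some graphs of each odd girth. We determine exactly which sets have the form $\{m : P_{DP}(G,m)<P(G,m)\}$. Apart from $\{2,3,\ldots\}$, they are the subsets of $\{3,4,\ldots\}$ that are spectra of first-order sentences on structures of bounded degree, and each of these occurs in every odd girth. For example, there is a graph with $P_{DP}(G,m)<P(G,m)$ if and only if $m$ is an odd prime. So the DP color function need not be eventually polynomial, which answers a question of Kaul and Mudrock, and a dichotomy asked about by Dong and Yang fails. We also show that it is undecidable whether the two functions eventually agree. In the positive direction, we extend the even girth theorem to a criterion involving cycles of every length. For all planar graphs it decides whether the two functions eventually agree, and it gives the leading term of their difference when they do not.
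\end{abstract}

\section{Introduction}\label{intro}

The graphs that we color are finite, simple, and connected. We write $\N=\{1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$, and $\Sym(m)$ is the symmetric group on $[m]$. Permutations act on the right, so $px$ is the image of the point $p$ under $x$. The \emph{support} $\supp(x)$ is the set of points moved by $x$, and $\|x\|=|\supp(x)|$. This number is unchanged by inversion and conjugation, and $\|xy\|\le\|x\|+\|y\|$. Words in a set of letters may involve their inverses. We use standard facts about free groups and about fundamental groups of $2$-complexes.

\subsection{The DP Color Function}

DP-coloring is a generalization of list coloring due to Dvo\v{r}\'{a}k and Postle~\cite{DP18}. An \emph{$m$-fold cover} $\HH=(L,H)$ of $G$ is obtained by replacing each vertex $v$ with a clique $L(v)$ of size $m$, and each edge $uv$ with a matching between $L(u)$ and $L(v)$. The resulting graph is $H$, and the cover is \emph{full} if all the matchings are perfect. An \emph{$\HH$-coloring} is an independent set of $H$ that meets every $L(v)$, and $P_{DP}(G,\HH)$ denotes the number of these. Kaul and Mudrock~\cite{KM21} defined the \emph{DP color function} $P_{DP}(G,m)$ as the minimum of $P_{DP}(G,\HH)$ over the $m$-fold covers of $G$. The minimum is attained by a full cover, and it is at most the number $P(G,m)$ of proper $m$-colorings. We call
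$$D(G)=\{m\in\N : P_{DP}(G,m)<P(G,m)\}$$
the \emph{gap set} of $G$.

The corresponding set for list coloring is always finite, by a theorem of Donner~\cite{D92}. Our starting point is the discovery that DP-coloring is different.

\begin{thm}[\cite{KM21}]\label{thm: KM}
If $G$ has even girth, then $D(G)$ contains all sufficiently large integers. The same conclusion holds for some graph of each odd girth.
\end{thm}

For $n$-vertex graphs, Kaul and Mudrock also proved $P(G,m)-P_{DP}(G,m)=O(m^{n-2})$. Mudrock and Thomason~\cite{MT21} improved this to $O(m^{n-g})$ when $g$ is odd and the girth is $g$ or $g+1$. Recently, Kaul, Mudrock, Sharma, and Ullyot found the leading term for even girth.

\begin{thm}[\cite{KMSU26}]\label{thm: KMSU}
If $G$ has $n$ vertices, even girth $k$, and exactly $t$ cycles of length $k$, then $P(G,m)-P_{DP}(G,m)=tm^{n-k+1}+O(m^{n-k})$.
\end{thm}

Less is known for odd girth. Let $\ell(e)$ be the length of a shortest cycle through an edge $e$. Dong and Yang~\cite{DY22} showed that $D(G)$ is cofinite if some $\ell(e)$ is even. Zhang and Dong~\cite{ZD23} reached the same conclusion when a shortest cycle meeting a given edge set in an odd number of edges has even length, under an additional hypothesis on orientations of that set. In the other direction, extending~\cite{MT21} and~\cite{DY22}, they showed that $D(G)$ is finite when $G$ is \emph{DP-good}. This means that the edges outside some spanning tree $T$ can be ordered $e_1,e_2,\ldots$ so that the numbers $\ell(e_i)$ are odd and nondecreasing, and $e_i$ lies on a cycle of length $\ell(e_i)$ in $T+\{e_1,\ldots,e_i\}$. Equality at one $m\geq\chi(G)$ need not persist for larger $m$~\cite{BK23}.

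Three questions underlie much of this work.

\begin{ques}[\cite{KM21}]\label{ques: poly}
Does every DP color function agree with a polynomial for large $m$?
\end{ques}

\begin{ques}[\cite{DY22}]\label{ques: dich}
Is every gap set finite or cofinite?
\end{ques}

\begin{ques}[\cite{KM21,DY22}]\label{ques: which}
Which graphs have an empty gap set? Which have a finite one, and which a cofinite one?
\end{ques}

The answer to Question~\ref{ques: poly} is yes for graphs in which one vertex meets all cycles~\cite{HK20} and for bipartite graphs~\cite{KMSU26}; the general statement is referred to as a conjecture in~\cite{KMSU26}. Its analogue for the \emph{maximum} number of colorings of a full cover is false, as Mudrock and Sharbel~\cite{MS24} showed.

\subsection{Bounded Degree Spectra}\label{spectra}

Gap sets turn out to form a class already studied in logic. By a \emph{sentence} we mean a first-order sentence, with equality, whose symbols are unary predicates and unary functions. A \emph{model} is a nonempty finite structure that satisfies the sentence and in which every function is a permutation. A set $S\subseteq\N$ is a \emph{bounded degree spectrum} if it is the set of sizes of the models of some sentence.

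Dawar and Kopczy\'nski~\cite{DK17} define this class using partial injections. The two definitions agree, since a partial injection of a finite set is a permutation restricted to a subset. The class is closed, by explicit translations of sentences, under finite changes and under $S\mapsto\{m\in\N: m+1\in S\}$~\cite[Section~2]{DK17}. It is also very large.

\begin{thm}[\cite{DK17}]\label{thm: DK}
If a nondeterministic multitape Turing machine recognizes the binary representations of the integers $m\in S$ in time $O(m)$, then $S$ is a bounded degree spectrum. Conversely, every bounded degree spectrum can be recognized in this way in time $O(m\log^2m)$.
\end{thm}

The time allowed here is exponential in the length of the input. So the primes, the squares, and all other sets of positive integers in NP are bounded degree spectra.

\subsection{Outline of Results and Open Questions}

Our main result strengthens the second part of Theorem~\ref{thm: KM} to a description of all gap sets.

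\begin{thm}\label{thm: main}
(i) For every graph $G$, either $D(G)=\{2,3,\ldots\}$ or $D(G)$ is a bounded degree spectrum contained in $\{3,4,\ldots\}$. The first case occurs exactly when $G$ is bipartite and has a cycle.
\\
(ii) Let $g\geq3$ be odd, and let $S\subseteq\{3,4,\ldots\}$ be a bounded degree spectrum. Then $D(G)=S$ for some graph $G$ of girth $g$. Such a graph can be computed from $g$ and a sentence defining $S$.
\end{thm}

In particular, the answer to Questions~\ref{ques: poly} and~\ref{ques: dich} is no, and no part of Question~\ref{ques: which} has an algorithmic answer.

\begin{cor}\label{cor: primes}
For each odd $g\geq3$ there is a graph $G$ of girth $g$ such that $P_{DP}(G,m)<P(G,m)$ if and only if $m$ is an odd prime. Its DP color function does not agree with any polynomial, or any quasi-polynomial, for all large $m$.
\end{cor}

\begin{cor}\label{cor: undecidable}
Let $g\geq 3$ be odd. No algorithm distinguishes the graphs of girth $g$ with empty gap set from those with cofinite gap set.
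\end{cor}

Before proving these results, we extend the first part of Theorem~\ref{thm: KM} in Section~\ref{asymptotics}. Let $\Gamma_k(G)$ be the fundamental group of the $2$-complex formed by attaching a disk to each cycle of $G$ of length less than $k$. A cycle of length $k$ is \emph{essential} if it is nontrivial in $\Gamma_k(G)$, and \emph{detectable} if it is nontrivial in some finite quotient of $\Gamma_k(G)$.

\begin{thm}\label{thm: asymptotic}
Let $G$ have $n$ vertices and let $k\geq4$ be even. Suppose $G$ has $s$ detectable and $t$ essential cycles of length $k$. As $m\to\infty$:
\\
(i) $P(G,m)-P_{DP}(G,m)\geq sm^{n-k+1}-O(m^{n-k})$.
\\
(ii) If no essential even cycle is shorter than $k$, then $P(G,m)-P_{DP}(G,m)\leq tm^{n-k+1}+O(m^{n-k})$.
\\
(iii) If $G$ has no essential even cycle, then $D(G)$ is finite.
\end{thm}

When $k$ is the girth, $\Gamma_k(G)$ is free, hence residually finite, and we recover Theorem~\ref{thm: KMSU}. A shortest cycle meeting an edge set in an odd number of edges is detected by the quotient $\Z_2$. So (i) gives the cofiniteness results of~\cite{DY22,ZD23}, without the hypothesis on orientations. Part (iii) applies to DP-good graphs: by induction, the generator of $\pi_1(G)$ given by $e_i$ is trivial in $\Gamma_k(G)$ whenever $\ell(e_i)<k$, and this inequality holds for every $e_i$ on a cycle of even length $k$.

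Theorem~\ref{thm: main} shows that some graphs have an essential even cycle but no detectable one. This cannot happen in the plane. Recall that a \emph{minimum cycle basis} is a basis of the binary cycle space with least total length; one can be found in polynomial time~\cite{Ho87}.

\begin{thm}\label{thm: planar}
Let $G$ be a planar graph on $n$ vertices with minimum cycle basis $\mathcal B$. If all cycles in $\mathcal B$ are odd, then $D(G)$ is finite. Otherwise, let $k$ be the least even length in $\mathcal B$. Then the number $t$ of essential cycles of length $k$ is positive, and
$$P(G,m)-P_{DP}(G,m)=tm^{n-k+1}+O(m^{n-k}).$$
\end{thm}

The proof of Theorem~\ref{thm: main} occupies the rest of the paper. In Section~\ref{transfer} we build graphs whose covers encode the actions of a finitely presented group, so that the number of colorings measures the supports of prescribed words. In Section~\ref{systems} we use these measurements to express an arbitrary sentence. In Section~\ref{gapsets} we prove the converse and deduce the corollaries.

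Our construction gives graphs of odd girth that are in general not planar, so it leaves two questions unanswered.

\begin{ques}
Is the answer to Question~\ref{ques: poly} yes for planar graphs?
\end{ques}

\begin{ques}
For a fixed even $g\geq4$, is every cofinite subset of $\{3,4,\ldots\}$ the gap set of a graph of girth $g$?
\end{ques}

\section{Essential Cycles and Asymptotics}\label{asymptotics}

We describe full covers by permutation voltages, as in~\cite{GT77}. After identifying each $L(v)$ with $[m]$, the matchings become permutations $\sigma_{uv}=\sigma_{vu}^{-1}$. An $\HH$-coloring is then a map $f:V(G)\to[m]$ with $f(u)\sigma_{uv}\ne f(v)$ for every edge $uv$. Multiplying these permutations along closed walks at a base vertex gives a homomorphism $\pi_1(G)\to\Sym(m)$, and every homomorphism arises from a cover. If the homomorphism is trivial, relabeling along a spanning tree makes every $\sigma_{uv}$ the identity, so $P_{DP}(G,\HH)=P(G,m)$. For a cycle $C$, let $d(C)$ be the number of points moved by the product around $C$. This does not depend on the starting vertex or the direction.

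For a connected subgraph $K$, let $a(K)$ count the maps $f:V(K)\to[m]$ with $f(u)\sigma_{uv}=f(v)$ for every edge $uv$ of $K$. Choose a rooted spanning tree of $K$. Such a map is determined by its value at the root, so $a(K)$ is the number of common fixed points of the products around the fundamental cycles, based at the root. Inclusion-exclusion gives the familiar formula (see~\cite{MT21,DY22})
\begin{equation}\label{eq: PIE}
P_{DP}(G,\HH)-P(G,m)=\sum_{A\subseteq E(G)}(-1)^{|A|}\Big(\prod_K a(K)-m^{c(A)}\Big),
\end{equation}
where $K$ runs over the $c(A)$ components of $(V(G),A)$. The next lemma shows that the essential cycles control this sum.

\begin{lem}\label{lem: expansion}
For each $n$-vertex graph $G$ there is a constant $M$ with the following property. Let $\HH$ be a full $m$-fold cover of $G$, and let $\Delta_j$ be the sum of $d(C)$ over the essential cycles of length $j$. Then
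$$\Big|P_{DP}(G,\HH)-P(G,m)-\sum_{j}(-1)^{j-1}\Delta_jm^{n-j}\Big|\le\frac Mm\sum_j\Delta_jm^{n-j}.$$
\end{lem}

\begin{proof}
Implied constants depend only on $G$. A cycle that is not essential is, in $\pi_1(G)$, a product of conjugates of shorter cycles. Induction on $k$ therefore gives
\begin{equation}\label{eq: short}
d(C)=O\Big(\sum_{j<k}\Delta_j\Big)
\end{equation}
whenever $C$ has length less than $k$, or has length $k$ and is not essential.

Fix $A\subseteq E(G)$ and put $k=n-c(A)+1$. Since $0\le m-a(K)\le\sum_{C\subseteq K}d(C)$, the term of $A$ in~\eqref{eq: PIE} has absolute value at most $m^{n-k}\sum_{C\subseteq A}d(C)$. Every cycle in $A$ has length at most $k$. If one has length exactly $k$, then all other edges of $A$ are chords of it, and a cycle with a chord is not essential. So, unless $A$ is the edge set of an essential cycle, \eqref{eq: short} applies to every cycle in $A$, and the term of $A$ is $O(\sum_j\Delta_jm^{n-j-1})$. If $A$ is the edge set of an essential cycle $C$, its term is exactly $(-1)^{k-1}d(C)m^{n-k}$.
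\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: asymptotic}]
Note that $\Delta_j=O(m)$ for every $j$. For (i), combine finitely many quotients of $\Gamma_k(G)$ to obtain one finite quotient $Q$ in which all $s$ detectable cycles of length $k$ are nontrivial. Let $Q$ act on $[m]$ with $\lfloor m/|Q|\rfloor$ regular orbits, fixing the remaining points. The corresponding cover has $\Delta_j=0$ for $j<k$ and $\Delta_k\geq s(m-|Q|)$. Now apply Lemma~\ref{lem: expansion}.

When $m\geq M$, the same lemma shows that every full $m$-fold cover satisfies
$$P(G,m)-P_{DP}(G,\HH)\le\Big(1+\frac Mm\Big)\sum_{j\text{ even}}\Delta_jm^{n-j}.$$
This gives (iii), and it gives (ii) because $\Delta_k\le tm$.
\end{proof}

\subsection{Planar Graphs}

The uncrossing argument in the next proof is well known from work on minimum cycle bases; see Hartvigsen and Mardon~\cite{HM94}.

\begin{lem}\label{lem: free}
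If $G$ is planar, then $\Gamma_k(G)$ is free for every $k$.
\end{lem}

\begin{proof}
Embed $G$ in the sphere and give its $i$th edge weight $1+2^{-i}$. Distinct edge sets then have distinct weights, and a set with fewer edges is lighter. Call a cycle \emph{taut} if it contains the lightest path between any two of its vertices. If $C$ is not taut, then some lightest path that is not contained in $C$ meets $C$ exactly in its two ends. This path splits $C$ into two lighter cycles. By induction on weight, we obtain the same group $\Gamma_k(G)$ if we attach disks only to the taut cycles of length less than $k$. The intersection of two taut cycles is empty or connected, so each lies in one of the two closed regions bounded by the other.

We prove, by induction on the number of edges, that attaching disks to any family of cycles with this last property gives a free fundamental group. If every member of the family bounds a face, the complex is a connected subcomplex of the sphere, and its fundamental group is free. Otherwise some member $C$ has edges of $G$ on both sides. The complex is then the union of two smaller complexes of the same kind, one for each closed side of $C$, and their intersection is the disk attached to $C$. By van Kampen's theorem, its fundamental group is a free product of two free groups.
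\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: planar}]
Free groups are residually finite, so every essential cycle of $G$ is detectable. There is an essential cycle of length $j$ if and only if the surjection $\Gamma_j(G)\to\Gamma_{j+1}(G)$ is not injective. Since free groups of finite rank are Hopfian, this happens if and only if the rank drops. Taking homology modulo $2$ shows that the rank of $\Gamma_j(G)$ is the codimension, in the cycle space, of the span of the cycles shorter than $j$. So an essential cycle of length $j$ exists if and only if some cycle of length $j$ is not a sum of shorter cycles. By the greedy description of minimum weight bases, this holds exactly when $\mathcal B$ contains a cycle of length $j$. Theorem~\ref{thm: asymptotic} finishes the proof.
\end{proof}

\section{From Group Presentations to Graphs}\label{transfer}

In this section and the next, $m\geq3$ and $q=m-1$. We often use the inequalities $2\le q$ and $m\le q^2$.

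A \emph{weighted presentation} $\mathcal W$ is a finite group presentation together with a finite list of pairs $(w_i,j_i)$, repetitions allowed, where $w_i$ is a word in the generators and $j_i$ is a nonnegative integer. An \emph{action} of $\mathcal W$ on $[m]$ is an assignment of elements of $\Sym(m)$ to the generators that satisfies the relations. We use the same symbol for a word and for the permutation it represents. The \emph{value} of an action is
$$\Phi=\sum_i(-q)^{-j_i}\|w_i\|,$$
and $N(\mathcal W)$ is the set of $m\geq3$ for which some action on $[m]$ has negative value. The trivial action has value $0$. So if we combine two weighted presentations with disjoint sets of generators, the result $\mathcal W$ satisfies
\begin{equation}\label{eq: union}
N(\mathcal W)=N(\mathcal W_1)\cup N(\mathcal W_2).
\end{equation}

\begin{pro}\label{pro: transfer}
Given a weighted presentation $\mathcal W$ and an odd $g\geq3$, one can construct a graph $G$ of girth $g$ with $D(G)=N(\mathcal W)$.
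\end{pro}

We will subdivide a graph in which odd cycles enforce the relations and slightly longer cycles represent the words $w_i$. The first lemma supplies this graph and the lengths of its edges. From now on $\ell$ denotes such an assignment of lengths, and $\ell(A)$ is the total length of an edge set $A$. An edge set is \emph{leafless} if no vertex is incident to exactly one of its edges.

\begin{lem}\label{lem: base}
Let $\Gamma=\langle X\mid R\rangle$ be a finite presentation, and let $j:X\to\{0,\ldots,J\}$. One can construct a graph $B$ with triangles $T_x$ $(x\in X)$ through a common vertex, and a family of other cycles called \emph{faces}, such that:
\\
(a) attaching a disk to each face gives a complex with fundamental group $\Gamma$, in which $T_x$ represents $x$.
\\
Moreover, for every odd $\lambda\geq J$ one can choose $\ell:E(B)\to\N$, with all values at least $5\lambda$, such that:
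\\
(b) $\ell(T_x)=21\lambda+j(x)$ for each $x\in X$;
\\
(c) every face has odd length at most $20\lambda+4$;
\\
(d) every other nonempty leafless edge set has length at least $22\lambda$.
\end{lem}

\begin{proof}
We may take all relators to be cyclically reduced and of length at least two, since a relator $x^{\pm1}$ can be replaced by $x^2$ and $x^3$. Start with oriented triangles $T_x$ that share one vertex and are otherwise disjoint. Each relator traces a closed walk $(p_i)_{i\in\Z_r}$ in their union, where $r\geq6$ and $p_i\neq p_{i+2}$ for all $i$. For this relator add new vertices $z$ and $y_i$ $(i\in\Z_r)$, and new edges
$$y_ip_i,\quad y_ip_{i+1},\quad y_iy_{i+1},\quad y_iz.$$
Its faces are the $3r$ triangles $y_ip_ip_{i+1}$, $y_iy_{i+1}p_{i+1}$, and $y_iy_{i+1}z$. Let $\epsilon$ be the sum of $1+j(x)$ over the letters of the relator. If $3r\not\equiv\epsilon\pmod2$, delete the edge $y_0z$ and replace the two faces containing it with the quadrilateral $y_{-1}y_0y_1z$. In either case the number of faces is congruent to $\epsilon$ modulo $2$, and together they form a disk attached along the walk. This proves (a). Because $r\geq6$ and $p_i\ne p_{i+2}$, every triangle of the resulting graph $B$ is a face or one of the $T_x$.

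Give the edges of $T_x$ lengths $7\lambda$, $7\lambda$, and $7\lambda+j(x)$, so that (b) holds. Each new edge will have length $5\lambda$ or $5\lambda+1$ if it lies on a quadrilateral face, and $6\lambda$ or $6\lambda+1$ otherwise. Every face then has length at most $20\lambda+4$.

To fix the parities, consider one relator. Each of its new edges lies on exactly two of its faces, and adjacency across these edges makes the faces into a connected graph. Take a rooted spanning tree of this graph, and choose the lengths of the new edges not used by the tree arbitrarily. Working from the leaves toward the root, make each face other than the root odd by choosing the length of the edge to its parent. The sum of the lengths of all these faces has the parity of the length of the walk. This is the parity of $\epsilon$, and hence of the number of faces. So the root face is odd too, and (c) holds.

For (d), a set of five or more edges has length at least $25\lambda$. Any smaller nonempty leafless set is a triangle or a $4$-cycle, and we have already listed the triangles. The quadrilateral faces are vertex disjoint, so a $4$-cycle with three edges on them is itself a face. Every other $4$-cycle has length at least $2\cdot5\lambda+2\cdot6\lambda=22\lambda$.
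\end{proof}

To count colorings of a subdivision we expand each edge constraint about its mean, as in the usual high temperature expansion of a spin model.

\begin{lem}\label{lem: subdivide}
Let $B$ have $b$ edges, and form $G'$ by replacing each edge $e$ with a path of length $\ell(e)$. Let $\mathcal C$ be a set of cycles of $B$, and suppose all other nonempty leafless edge sets of $B$ have length at least $\Lambda$. Put $W=m^{|V(B)|-b}q^{\ell(E(B))}$. Then every full $m$-fold cover $\HH$ of $G'$ satisfies
$$\frac{P_{DP}(G',\HH)-P(G',m)}{W}=-\sum_{C\in\mathcal C}(-q)^{-\ell(C)}d(C)+\theta,\qquad\text{where }|\theta|\le q^{2b+1-\Lambda}.$$
\end{lem}

\begin{proof}
For an edge $e=uv$ of $B$, let $\sigma_e$ be the product of the permutations along its path. Given $f:V(B)\to[m]$, let $I_e$ be $1$ if $f(u)\sigma_e=f(v)$ and $0$ otherwise. Counting walks in $K_m$ shows that the number of ways to extend $f$ to this path is
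\begin{equation}\label{eq: path}
\frac{q^{\ell(e)}-(-1)^{\ell(e)}}{m}+(-1)^{\ell(e)}I_e=\frac{q^{\ell(e)}}m\Big(1+(-q)^{-\ell(e)}(mI_e-1)\Big).
\end{equation}
Taking $f$ uniformly at random, we obtain
$$P_{DP}(G',\HH)=W\sum_{A\subseteq E(B)}(-q)^{-\ell(A)}\mu(A),\qquad \mu(A)=\mathbb E\prod_{e\in A}(mI_e-1).$$
If $A$ has a leaf, averaging over the color of the leaf gives $\mu(A)=0$. The expectation of $\prod mI_e$ is $1$ when the product is over a forest, and $m-d(C)$ when it is over a cycle $C$. Expanding the product gives $\mu(C)=m-1-d(C)$. Finally, $|\mu(A)|\le q^b$ for all $A$. Subtract the same expansion for the cover in which every permutation is the identity. The sets outside $\mathcal C$ contribute at most $2^b\cdot2q^b\cdot q^{-\Lambda}\le q^{2b+1-\Lambda}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro: transfer}]
We first perturb the value so that it vanishes only for the trivial action. Let $X_0$ be the set of generators of $\mathcal W$, let $j^*\geq 0$ be an integer bounding the $j_i$, and choose an even $J\geq j^*+|X_0|+2$. Set $j(x)=J$ for $x\in X_0$. For each pair $(w_i,j_i)$, add a generator $x_i$ with the relation $x_i=w_i$, and set $j(x_i)=j_i$. Let $X$ be the enlarged set of generators. The actions have not changed, and we define
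$$\Psi=\sum_{x\in X}(-q)^{-j(x)}\|x\|=\Phi+q^{-J}\sum_{x\in X_0}\|x\|.$$
The last term is at most $|X_0|q^{2-J}<q^{-j^*}$, and it is positive for a nontrivial action. Also, $\Phi$ is an integer multiple of $q^{-j^*}$. Consequently $\Psi<0$ if and only if $\Phi<0$, and $|\Psi|\geq q^{-J}$ for every nontrivial action.

Apply Lemma~\ref{lem: base} to the enlarged presentation. Let $b=|E(B)|$, choose an odd $\lambda\geq\max\{g,2b+J+6\}$, and let $G'$ be the subdivision of $B$ given by $\ell$. By Lemma~\ref{lem: subdivide}, for every $m\geq3$ and every full $m$-fold cover $\HH$ of $G'$,
\begin{equation}\label{eq: master}
\frac{P_{DP}(G',\HH)-P(G',m)}{W}=\sum_{\text{faces }C}q^{-\ell(C)}d(C)+q^{-21\lambda}\sum_{x\in X}(-q)^{-j(x)}d(T_x)+\theta,
\end{equation}
where $|\theta|\le q^{2b+1-22\lambda}<q^{-21\lambda-J}$.

Suppose $d(C)>0$ for some face $C$. Then the first term on the right is at least $2q^{-20\lambda-4}$. The second has absolute value at most $bq^{2-21\lambda}\le q^{-20\lambda-4}$, and $|\theta|<q^{-20\lambda-4}$. So \eqref{eq: master} is positive.

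Now suppose $d(C)=0$ for all faces. By Lemma~\ref{lem: base}(a), the cover determines an action with $\|x\|=d(T_x)$, and every action arises in this way. For the trivial action, $P_{DP}(G',\HH)=P(G',m)$. For any other action, \eqref{eq: master} equals $q^{-21\lambda}\Psi+\theta$, which has the sign of $\Psi$. Hence an integer $m\geq3$ lies in $D(G')$ if and only if it lies in $N(\mathcal W)$.

The girth of $G'$ exceeds $g$. Form $G$ by identifying one vertex of $G'$ with one vertex of a new cycle of length $g$. Since $g$ is odd, the count in~\eqref{eq: path} shows that, in any full cover, each coloring of $G'$ extends to this cycle in at least $(q^g-q)/m$ ways. This number is positive, and it is exact when the cycle carries identity permutations. So for $m\geq3$, passing from $G'$ to $G$ multiplies $P$ and $P_{DP}$ by the same positive factor. With one or two colors, both functions vanish for $G$. Thus $D(G)=N(\mathcal W)$.
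\end{proof}

\section{From Sentences to Group Presentations}\label{systems}

A \emph{system} consists of a finite presentation, a distinguished generator $\tau$, and a nonempty finite list of tuples $(w_1,\ldots,w_r)$ of words, possibly of different lengths. A \emph{solution on $[m]$} is an action of the presentation on $[m]$ such that $\tau$ is a transposition and, for each tuple,
\begin{itemize}
\item every point of $[m]$ is moved by exactly one of $w_1,\ldots,w_r$, and
\item the permutation $w_1\cdots w_r$ is even.
\end{itemize}
The \emph{size set} of the system is the set of $m\geq3$ for which it has a solution on $[m]$. We show first that every size set has the form $N(\mathcal W)$, and then that systems can simulate sentences.

\subsection{Weighting a System}

We will choose weights that favor a small support for $\tau$. The next lemma prevents an action from profiting by taking $\tau=1$. It uses the classical observation that in a finite group an element conjugate to its square has odd order, which lies behind standard examples of groups that are not residually finite (compare~\cite{Hi51,BS62}).

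\begin{lem}\label{lem: switch}
There is a finite set of group equations in $\tau$, $z$, and auxiliary unknowns with the following properties in every $\Sym(m)$. If $\tau=1$, the equations force $z=1$. If $\tau$ is a transposition, they can be solved for the auxiliary unknowns if and only if $z$ is even.
\end{lem}

\begin{proof}
Consider the equations
\begin{equation}\label{eq: switch}
\tau'=s^{-1}\tau s,\qquad t^{-1}at=a^2\tau',\qquad a^2b=ba^2,\qquad u^{-1}au=a^{-1}b^{-1}ab\,\tau'.
\end{equation}
If $\tau=1$, then $a$ is conjugate to $a^2$. So $a$ has odd order, and it is a power of $a^2$. It therefore commutes with $b$, and the last equation gives $a=1$.

Suppose $\tau$ is a transposition. The second equation forces $a$ to be an odd permutation. We claim that \eqref{eq: switch} can be solved whenever $a$ is a single cycle of even length $2h$. Identify its support with $\Z_{2h}$ so that $a$ adds $1$. Let $\tau'=(0\;1)$, and let $b$ add $2$ to the even residues and fix all other points. Then $b$ commutes with $a^2$. Each of $a^2$ and $a^{-1}b^{-1}ab$ has two orbits on $\Z_{2h}$, namely the even and the odd residues. Multiplication by $\tau'$ merges these into one cycle of length $2h$. So suitable $s$, $t$, and $u$ exist.

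Our equations are $z=a_1\cdots a_6$ together with a copy of~\eqref{eq: switch} for each $a_i$, where the copies share only $\tau$. It remains to write every even permutation as a product of six cycles of even length. If $v=(0\;1)(2\;3)\cdots(2h-2\;\;2h-1)$ and $a$ is as above, then $va$ is a cycle of length $h$. Any cycle is a product of at most two cycles of even length, so $v=(va)a^{-1}$ is a product of at most three. Every permutation is a product of at most two involutions, and hence of at most six cycles of even length. For an even permutation the number of factors is even, and we can raise it to six by inserting pairs of equal transpositions.
\end{proof}

\begin{pro}\label{pro: weights}
From any system one can construct a weighted presentation $\mathcal W$ such that $N(\mathcal W)$ is the size set of the system.
\end{pro}

\begin{proof}
Suppose there are $k$ tuples. Let $z_i$ be the product of the words in the $i$th tuple, and let $\nu_i$ be the sum of the sizes of their supports. Then $\nu_i\geq\|z_i\|$, and every point is moved by exactly one of these words if and only if $\nu_i=\|z_i\|=m$. For each $i$, add to the presentation the equations of Lemma~\ref{lem: switch} with $z=z_i$, using new auxiliary generators.

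Choose an odd $J\geq3$ with $2^{J-2}\geq k$, and put
$$\xi=q^{-1}+q^{-3}+\cdots+q^{-J},\qquad\eta=q^{-2}+q^{-4}+\cdots+q^{-(J-1)}.$$
We take the value of an action to be
$$\Phi=k\|\tau\|-2\xi\sum_{i=1}^k\|z_i\|+2\eta\sum_{i=1}^k\nu_i.$$
The coefficients of the odd powers of $q$ are negative integers and those of the even powers are positive integers. So $\Phi$ comes from a list of pairs that does not depend on $m$.

If $\tau=1$, then every $z_i=1$ and $\Phi\geq0$. Suppose $\tau\neq1$. Since $m(\xi-\eta)=1+q^{-J}$, we have
$$\Phi=k(\|\tau\|-2)+2(\xi-\eta)\sum_{i=1}^k(m-\|z_i\|)+2\eta\sum_{i=1}^k(\nu_i-\|z_i\|)-2kq^{-J}.$$
Each of the first three terms is either zero or at least $2q^{-2}$, while $2kq^{-J}\le2q^{-2}$. So $\Phi<0$ if and only if all three vanish, that is, if and only if $\tau$ is a transposition and $\nu_i=\|z_i\|=m$ for all $i$. By Lemma~\ref{lem: switch}, such an action restricts to a solution of the system, and every solution extends to such an action.
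\end{proof}

\subsection{Simulating a Sentence}

We need the following effective form of Hanf's locality theorem. Degrees and balls refer to the graph in which two elements are adjacent when they occur together in a relation.

\begin{thm}[\cite{Ha65,BK12}]\label{thm: Hanf}
Given $d\in\N$ and a first-order sentence $\varphi$ in a finite relational vocabulary, one can compute a sentence that is equivalent to $\varphi$ on structures of degree at most $d$ and is a Boolean combination of statements of the form ``at least $t$ elements have a ball of radius $r$ of a given rooted isomorphism type.''
\end{thm}

Regard each permutation as a binary relation. The ball of radius $r$ about $p$ consists of the points $pw$, where $w$ is a word of length at most $r$. Its type is determined by finitely many conditions of the forms $pw=p$ and $pw\in U$, where $w$ is a word and $U$ is a predicate. So every sentence can be rewritten as a disjunction of conjunctions of conditions
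\begin{equation}\label{eq: Hanf}
|A|=t\qquad\text{or}\qquad|A|\geq t,
\end{equation}
where each $A$ is a Boolean combination of sets of the forms $\supp(w)$ and $Uw$.

\begin{pro}\label{pro: logic}
Every bounded degree spectrum $S\subseteq\{3,4,\ldots\}$ is the union of the size sets of finitely many systems, which can be computed from a sentence defining $S$.
\end{pro}

\begin{proof}
We can force a generator to be a transposition by making it a conjugate of $\tau$. Two transpositions $x$ and $y$ have intersecting supports if and only if $(xy)^3=1$.

First, each $\{r\}$ with $r\geq3$ is a size set. Take transpositions $x_1,\ldots,x_{r-1}$ subject to the Coxeter relations of $\Sym(r)$, and the single tuple $(w)$, where $w$ is a word representing an even derangement of $[r]$. There is a solution on $[r]$. In a solution on $[m]$ the supports of the $x_i$ cover $[m]$ and consecutive ones intersect, so $m\le r$. Every nontrivial normal subgroup of $\Sym(r)$ contains all even derangements, so the induced homomorphism $\Sym(r)\to\Sym(m)$ is injective. Hence $m=r$.

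The members of $S$ below $15$ can be found by exhaustive search, so it remains to treat the others. By the closure properties in Section~\ref{spectra}, we can construct a sentence $\varphi$ whose set of model sizes is $\{m-12: m\in S,\ m\geq15\}$. We will represent subsets of a model by supports. Since a support cannot be a single point, we reserve twelve points of $[m]$ as padding.

\medskip\noindent\emph{The padding.} For $i\in[3]$ take transpositions $\alpha_i,\beta_i,\gamma_i$ with $(\alpha_i\gamma_i)^3=(\beta_i\gamma_i)^3=1$. Take also a generator $\omega$ and the tuple
$$(\alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3,\omega).$$
Put $\rho_i=\alpha_i\beta_i$, $Q_i=\supp(\rho_i)$, and $\Omega=\supp(\omega)$. In a solution, $Q_1,Q_2,Q_3$ are disjoint sets of size four, and $\Omega$ is the rest of $[m]$. The transposition $\gamma_i$ exchanges a point moved by $\alpha_i$ with a point moved by $\beta_i$, so these three generate the symmetric group on $Q_i$. A permutation commutes with all three if and only if it fixes $Q_i$ pointwise. We can therefore impose the latter condition by equations. For each function symbol of $\varphi$, take a generator that fixes every $Q_i$ pointwise. These generators range over all permutations of $\Omega$.

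\medskip\noindent\emph{Subsets.} A \emph{set variable} $A$ consists of generators $a_i,a_i'$ $(i\in[3])$, where $a_i$ and $a'_i$ fix $Q_j$ pointwise for $j\neq i$, together with the six tuples $(a_i,a_j',\rho_k)$ with $\{i,j,k\}=[3]$. These force the existence of one set $A\subseteq\Omega$ such that
\begin{equation}\label{eq: set}
\supp(a_i)=A\cup Q_i\quad\text{and}\quad\supp(a_i')=(\Omega\setminus A)\cup Q_i\qquad\text{for }i\in[3].
\end{equation}
Conversely, every set with at least three elements is the support of an even permutation, so every $A\subseteq\Omega$ can be represented by even permutations satisfying~\eqref{eq: set}. Take a set variable for each predicate of $\varphi$.

\medskip\noindent\emph{Conditions on subsets.} The tuple $(a_1,b_2,c_3)$ says that the sets $A,B,C$ are pairwise disjoint with union $\Omega$. Taking $A=B$ expresses $A=\emptyset$. With auxiliary set variables we can then express complements, disjointness, and disjoint unions. We can also express intersections, since $X=A\cap B$ if and only if $A=X\sqcup Y$ and $B=X\sqcup Z$ for some disjoint $Y$ and $Z$. So all Boolean operations are available.

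For a word $v$ representing an even permutation, the tuple $(v,a_2',\rho_3)$ says that $\supp(v)=A\cup Q_1$. We use this in three ways. Here $w$ is a word in the function symbols of $\varphi$.
\begin{itemize}
\item To express $A=Bw$, take $v=w^{-1}b_1w$.
\item To express $A=\supp(w)$, take $v=w\rho_1$ if $w$ is even, and $v=w\rho_1\gamma_1$ if $w$ is odd. Note that $\rho_1\gamma_1$ is a $4$-cycle on $Q_1$.
\item To express $|A|=1$, take $v=\rho_1\gamma_1\delta$, where $\delta$ is a new transposition that commutes with $\alpha_1$ and $\gamma_1$ and satisfies $(\delta\beta_1)^3=1$. If we write $\alpha_1=(1\;2)$, $\gamma_1=(2\;3)$, and $\beta_1=(3\;4)$, these equations say that $\delta=(4\;p)$ for some $p\notin Q_1$. Then $v$ is a $5$-cycle on $Q_1\cup\{p\}$.
\end{itemize}
A set has exactly $t$ elements if it is a disjoint union of $t$ singletons, and at least $t$ if it contains such a union. So, once the parities of the function symbols are specified, we can express every condition in~\eqref{eq: Hanf}.

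\medskip\noindent\emph{The systems.} Write $\varphi$ as a disjunction of conjunctions of conditions~\eqref{eq: Hanf}. For each conjunction and each choice of parities for the function symbols, form the system expressing that conjunction and $|\Omega|\geq1$. A solution on $[m]$ of any of these systems gives a model of $\varphi$ on $\Omega$, so $m\in S$.

Conversely, let $m\in S$ and $m\geq15$. Place a model of $\varphi$ on a set $\Omega\subseteq[m]$ of size $m-12\geq3$, and choose the system given by its parities and by a conjunction that it satisfies. Put the padding on the other twelve points. Choose $\omega$ and all generators of set variables to be even permutations with the required supports. Then every tuple has an even product, and we have a solution on $[m]$.
\end{proof}

\section{The Characterization of Gap Sets}\label{gapsets}

To show that gap sets are spectra, we must determine the sign of~\eqref{eq: PIE} within a structure that has only $m$ elements. The halving argument in the next proof is due to Dawar and Kopczy\'nski~\cite[Section~3]{DK17}, and the encoding of multiplication is a variant of theirs.

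\begin{lem}\label{lem: arithmetic}
Given $F\in\Z[y_1,\ldots,y_r]$, one can construct a sentence $\psi_F$ whose symbols include predicates $U_1,\ldots,U_r$ such that:
\\
(a) every model of $\psi_F$ has $F(|U_1|,\ldots,|U_r|)>0$;
\\
(b) for all large $m$, any $U_1,\ldots,U_r\subseteq[m]$ satisfying this inequality extend to a model of $\psi_F$ on $[m]$.
\end{lem}

\begin{proof}
Represent integers between $0$ and $m$ by sizes of subsets of $[m]$. Call a condition on subsets \emph{expressible} if it holds exactly when they can be extended, by auxiliary permutations and predicates, to a model of some fixed sentence. Expressible conditions are closed under conjunction, disjunction, and existential quantification over subsets. Having a given constant size is expressible, as are $|A|=|B|$, $|A|<|B|$, and $|A|+|B|=|C|$.

We next express $|A||B|=|C|$. The case $C=\emptyset$ is immediate. Otherwise, ask for a point $o\in C$, a permutation $s$ preserving $C$, a set $E\subseteq C$, and a permutation $h$ such that:
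\begin{itemize}
\item if $p\in C$ and $ps\neq o$, then exactly one of $p$ and $ps$ is in $E$;
\item if $p\in E$ and $o\notin\{ps,ps^2\}$, then $ph\in C$ and $ps^2h=phs\ne o$.
\end{itemize}
A cycle of $s$ in $C$ that avoids $o$ has even length, and $h$ maps its points in $E$ onto another such cycle of half the length. Considering a shortest one, we see that there are none. So we may identify $C$ with $\Z_c$, where $o=0$ and $s$ adds $1$. Conversely, on $\Z_c$ the conditions hold if $E$ consists of the even numbers in $\{0,\ldots,c-1\}$ and $h$ halves them.

Now ask for $A'\subseteq C$ with $|A'|=|A|$ that contains $0$, and that contains $p-1$ whenever it contains $p\neq0$. Thus $A'=\{0,\ldots,a-1\}$, where $a=|A|$. Ask for a permutation $t$ that preserves $C$, commutes with $s$ on $C$, and sends $0$ to the successor of the last element of $A'$. Thus $t$ adds $a$. Finally, ask for a $t$-invariant $B'\subseteq C$ with $B'\cap A'=\{0\}$ and $|B'|=|B|$. A $t$-invariant set is a union of cosets of the subgroup generated by $\gcd(a,c)$. So $B'$ exists if and only if $a$ divides $c$ and $|B|=c/a$, as required.

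The values of $F$ may exceed $m$, so we compute them in digits. Write $F=F^+-F^-$, where $F^\pm$ have nonnegative coefficients and degree at most $d$, with $d\geq1$. Ask for a base $b\geq2$ and digits $y_{ij}<b$ with $|U_i|=\sum_{j=0}^{d}y_{ij}b^j$. Horner's rule verifies these equations with intermediate results at most $|U_i|$. After substitution, $F^\pm=\sum_{j=0}^{d^2}c_j^\pm b^j$, where each $c_j^\pm$ is a fixed polynomial in the digits with nonnegative coefficients and degree at most $d$. Compute the $c_j^\pm$, and ask for digits $e_j^\pm<b$ and carries $\kappa_j^\pm$ with
$$\kappa_0^\pm=0,\qquad c_j^\pm+\kappa_j^\pm=e_j^\pm+b\kappa_{j+1}^\pm\quad(0\le j\le d^2).$$
Then $F^+>F^-$ is a lexicographic comparison of the two sequences $(\kappa^\pm_{d^2+1},e^\pm_{d^2},\ldots,e^\pm_0)$. This is a fixed number of additions, multiplications, and comparisons, so it defines a sentence satisfying (a). For (b), take $b=\lfloor m^{1/(d+1)}\rfloor+1$. Then $b^{d+1}>m$, so the digits $y_{ij}$ exist. All numbers used in computing the $c_j^\pm$ and carrying are $O(b^d)=o(m)$, so they can be represented when $m$ is large.
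\end{proof}

We now have all the ingredients of the main theorem.

\begin{customthm}{\bf \ref{thm: main}}
(i) For every graph $G$, either $D(G)=\{2,3,\ldots\}$ or $D(G)$ is a bounded degree spectrum contained in $\{3,4,\ldots\}$. The first case occurs exactly when $G$ is bipartite and has a cycle.
\\
(ii) Let $g\geq3$ be odd, and let $S\subseteq\{3,4,\ldots\}$ be a bounded degree spectrum. Then $D(G)=S$ for some graph $G$ of girth $g$. Such a graph can be computed from $g$ and a sentence defining $S$.
\end{customthm}

\begin{proof}
For (ii), Propositions~\ref{pro: logic} and~\ref{pro: weights}, together with~\eqref{eq: union}, produce a weighted presentation $\mathcal W$ with $N(\mathcal W)=S$. Proposition~\ref{pro: transfer} then produces $G$.

For (i), orient the edges of $G$ and take a function symbol $\sigma_{uv}$ for each. Interpreting these symbols on $[m]$ amounts to choosing a full $m$-fold cover. For each connected subgraph $K$, take a predicate $U_K$ and require it to be the set of common fixed points counted by $a(K)$. This is a first-order condition. Since $a(K)=m$ when $K$ is a single vertex, \eqref{eq: PIE} writes $P(G,m)-P_{DP}(G,\HH)$ as a fixed integer polynomial $F$ in the numbers $|U_K|$. Adding $\psi_F$ gives a sentence whose set of model sizes differs from $D(G)$ in finitely many elements. So $D(G)$ is a bounded degree spectrum.

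There is only one full $1$-fold cover, so $1\notin D(G)$. If $2\in D(G)$, then $P(G,2)>0$ and $\pi_1(G)$ is nontrivial, so $G$ is bipartite and has a cycle.

Finally, suppose that $G$ is bipartite, that $uv$ is an edge on a cycle, and that $m\geq2$. We combine a standard Kempe chain argument (see~\cite{CL17}) with a cover used in~\cite{KM21}. Among the proper $m$-colorings of $G-uv$ in which $u$ has color $1$, let $r$ be the number in which $v$ has color $1$, and $t$ the number in which $v$ has color $2$. In a coloring of the first kind, the component containing $v$ of the subgraph colored $1$ and $2$ avoids $u$, since all $u,v$-paths have odd length. Exchanging these two colors on that component is an injection into the colorings of the second kind. Its image omits the coloring that uses only two colors, because $G-uv$ is connected. So $r<t$. The cover with a derangement on $uv$ and the identity elsewhere has
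$$P(G-uv,m)-mt<P(G-uv,m)-mr=P(G,m)$$
colorings. Hence $D(G)=\{2,3,\ldots\}$.
\end{proof}

\begin{customcor}{\bf \ref{cor: primes}}
For each odd $g\geq3$ there is a graph $G$ of girth $g$ such that $P_{DP}(G,m)<P(G,m)$ if and only if $m$ is an odd prime. Its DP color function does not agree with any polynomial, or any quasi-polynomial, for all large $m$.
\end{customcor}

\begin{proof}
Trial division recognizes the odd primes in time $O(m)$, so $G$ exists by Theorems~\ref{thm: DK} and~\ref{thm: main}. Suppose that $P(G,m)-P_{DP}(G,m)$ eventually agreed with a polynomial on each residue class to some modulus. Each class contains infinitely many composite numbers, so all these polynomials would be zero. But $D(G)$ is infinite.
\end{proof}

\begin{customcor}{\bf \ref{cor: undecidable}}
Let $g\geq 3$ be odd. No algorithm distinguishes the graphs of girth $g$ with empty gap set from those with cofinite gap set.
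\end{customcor}

\begin{proof}
By Matiyasevich's theorem~\cite{Ma70}, no algorithm decides whether a polynomial $R$ with integer coefficients has a zero in the nonnegative integers. Given $R$, put $F=1-R^2$, and add to $\psi_F$ the requirement that there be at least three elements. By Lemma~\ref{lem: arithmetic}, the resulting spectrum is cofinite if $R$ has such a zero, and empty otherwise. Theorem~\ref{thm: main}(ii) computes a graph of girth $g$ with this gap set.
\end{proof}

\end{document}
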